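\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Sel}{\mathrm{Sel}}
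\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kn}{\boldsymbol{\delta}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\cork}{cork}

\begin{document}

\title[Kurihara numbers for arbitrary Galois image]{Kurihara numbers and Selmer groups of modular forms with arbitrary Galois image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.-H. Kim proved that Kurihara numbers determine the Bloch--Kato Selmer group of the central twist of a newform on $\Gamma_0(N)$. He assumes that $p\geq 3$, that the Galois image contains $\mathrm{SL}_2(\Z_p)$, and that the Iwasawa main conjecture holds at the augmentation ideal. Using Kurihara numbers twisted by tame characters close to the trivial one, we prove a formula which needs only the last assumption. It applies to every newform and every prime, including CM forms, Eisenstein primes and $p=2$, and it does not use self-duality. It gives the exact corank of the Selmer group. It also gives the exact module structure, once the finitely many classes that die over the splitting field of the representation are removed; for a finite Selmer group this correction cannot be omitted. The formula is unconditional for CM forms at all primes.
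\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Our subject is the recovery of a Selmer group, as a module, from modular symbols. Kurihara \cite{Ku} discovered that for an elliptic curve this can be done with the sums $\sum_a [a/n]\prod_{\ell\mid n}\log_\ell(a)$, now called Kurihara numbers. Kim \cite{Kim22,Kim} removed most of Kurihara's hypotheses and treated newforms of any weight on $\Gamma_0(N)$. His theorem \cite[Thms. 1.1 and 1.2]{Kim} rests on the Iwasawa main conjecture at the augmentation ideal and on the \emph{large image} assumption: $p\geq 3$, and the Galois image contains a conjugate of $\mathrm{SL}_2(\Z_p)$.

The second assumption excludes every prime for a CM form. For any form it excludes $p=2$, the Eisenstein primes and the other exceptional primes. It enters even the choice of the primes $\ell$, whose Frobenius elements should approximate a transvection, and the Galois image need not contain one.

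We remove this assumption, together with self-duality (Theorems \ref{thm:I} and \ref{thm:II}). Since the main conjecture is known for CM forms after inverting $p$, the following special case is unconditional.

\begin{thm}
Let $f$ be a CM newform of even weight and $p$ any prime. Let $T$ be the induced lattice in the central twist $V$ of its $p$-adic representation, and $W=V/T$. The corank of $\Sel(\Q,W)$ is the order of vanishing of the twisted Kurihara numbers of $f$. If neither $W$ nor the Cartier dual of $T$ has non-zero Galois invariants, the Newton polygon of these numbers gives the module structure of $\Sel(\Q,W)$ as in \eqref{eq:str}.
\end{thm}

There are three obstacles. The first is the lack of transvections. We use primes $\ell$ whose Frobenius is close to the \emph{identity}, and we twist by a tame character $\psi$, close to the trivial character, for which $\psi(\ell)$ is an eigenvalue of Frobenius. The resulting Kurihara numbers are highly divisible for a local reason, and we divide this factor out. The second obstacle is that the theory of Kolyvagin systems of \cite{MR} is not available. In its place we show that Kato's zeta elements are multiples of explicit determinants, uniformly in the tame level. The third is that some Selmer classes may vanish at all the primes we use. We show that the Kurihara numbers compute exactly the subquotient obtained by discarding these classes.

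We do not prove the main conjecture at the augmentation ideal. As in \cite{Kim}, it is equivalent to the non-vanishing of the numbers in our formula.

\subsection*{Organization of this article}
The results are stated in \S\ref{sec:results} and compared there with earlier work. In \S\ref{sec:prelim} we study Galois images and Selmer complexes. In \S\ref{sec:kato} we compare Kato's zeta elements with determinants. In \S\ref{sec:erl} we deduce a determinant formula for the twisted Kurihara numbers. The main theorems are proved in \S\ref{sec:proof}.

\section{The main theorems and their applications}\label{sec:results}
\subsection{The setting}
\subsubsection{}
Let $f\in S_k(\Gamma_1(N))$ be a newform with $k\geq 2$, let $\overline f$ be its dual form, and let $1\leq r\leq k-1$. Let $p$ be \emph{any} prime and fix $\mathbb{C}\simeq\overline\Q_p$. Let $F/\Q_p$ be a sufficiently large finite extension, with integer ring $\cO$, uniformizer $\varpi$, residue field $\mathbb F$ and valuation $\ord=\ord_\varpi$. Put $G=G_\Q$ and $G'=G_{\Q^{\mathrm{ab}}}$. With $V_f$ the cohomological representation of $f$ over $F$, let $\rho$ be the action of $G$ on $V=V_f(k-r)$. For a stable lattice $T\subset V$ put
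\[
\Tb=T/\varpi T,\qquad W=V/T,\qquad W^*=\Hom_\cO(T,F/\cO)(1).
\]
We write $\Sel$ for Bloch--Kato Selmer groups and $\Fr_\ell$ for an arithmetic Frobenius element.

When $0<|r-k/2|\leq 1$ we assume that
\begin{equation}\label{eq:eul}
\parbox{0.8\textwidth}{for $v\mid Np$, the Euler factors at $v$ of $L(\overline f,s)$ at $s=r$ and of $L(f,s)$ at $s=k-r$ are finite.}
\end{equation}
For all other $r$, and in particular for $r=k/2$, this is automatic. By local-global compatibility, \eqref{eq:eul} implies $\HH^0(\Q_v,V)=\HH^2(\Q_v,V)=0$ for $v\mid Np$. It also implies that $\exp^*$ identifies $\HH^1(\Q_p,V)/\HH^1_f(\Q_p,V)$ with the line $\mathrm{Fil}^0\mathbf D_{\mathrm{dR}}(V)$.

\subsubsection{}
Modular symbols do not depend on the lattice, whereas Selmer groups do, so we must say which lattices we use. Let $\fh\subset\mathfrak{sl}(V)$ be the $\Q_p$-Lie algebra of $\rho(G')$.

\begin{defn}\label{def:adapted}
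The lattice $T$ is \textbf{adapted} if one of the following holds.
\begin{enumerate}
\item[(a)] There is a non-zero $Y\in\fh$, with eigenvalues in $F$, such that every eigenvector of $Y$ in $T\setminus\varpi T$ generates $T$ as an $\cO[G]$-module.
\item[(b)] In some basis of $T$ we have $\fh\supset\mathfrak{sl}_2(\Q_p)$.
\end{enumerate}
\end{defn}

This places no condition on $(f,p)$: \emph{an adapted lattice always exists} (Lemma \ref{lem:image}). If $\Tb$ is irreducible, $T$ is unique up to scaling and hence adapted. For a CM form the induced lattice satisfies (a). The Tate module of a non-CM elliptic curve satisfies (b) for every $p$, by Serre's open image theorem.

\subsubsection{}
Let $L_T$ be the field cut out by $T\oplus\Z_p(1)$, and $\cH=G_{L_T}$. Let $Z\subset\Sel(\Q,W)$ and $Z^*\subset\Sel(\Q,W^*)$ be the submodules of classes which vanish on $\cH$. They are finite. They lie in $\HH^1(L_T/\Q,W)$ and $\HH^1(L_T/\Q,W^*)$, which depend only on the Galois image. Let $(Z^*)^\perp\subset\Sel(\Q,W)$ be the orthogonal complement under the generalized Cassels--Tate pairing, recalled in \S\ref{subsec:selmer}. The \textbf{reduced Selmer group} is
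\[
\Sel^{\mathrm{red}}(\Q,W)=(Z^*)^\perp/\bigl(Z\cap(Z^*)^\perp\bigr).
\]
It has the same corank as $\Sel(\Q,W)$, and it equals $\Sel(\Q,W)$ if
\begin{equation}\label{eq:van}
\HH^1(L_T/\Q,W)=\HH^1(L_T/\Q,W^*)=0.
\end{equation}

\subsubsection{}
For $x\in\Q$ put
\[
[x]=\frac{(2\pi)^r}{2\,(r-1)!\,\Omega}\int_0^\infty\bigl(\overline f(x+iy)+\overline f(-x+iy)\bigr)y^{r-1}\,dy.
\]
Here $\Omega$ is any period such that $[x]$ lies in the Hecke field, and in $\cO$ when $x\in\Z_{(p)}$; see \cite{MTT}. Thus $[0]=L(\overline f,r)/\Omega$. For a prime $\ell$, let $\log_\ell$ be the discrete logarithm to a fixed primitive root. Let $\beta$ be the minimum of $\ord\det(\rho(\sigma)-1)$ over $\sigma\in G_{\Q(\zeta_{p^\infty})}$. It is finite by Lemma \ref{lem:image}.

\begin{defn}\label{def:datum}
A \textbf{datum $\bn$ of depth $m$} consists of an integer $\mu$, a square-free integer $n$, a prime $q\nmid n$, and an even character $\psi:(\Z/q)^\times\to(\cO/\varpi^\mu)^\times$, subject to the following conditions.
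\begin{enumerate}
\item Every prime factor of $nq$ is prime to $Np$ and is $\equiv1\pmod{2\varpi^\mu}$.
\item $\psi\equiv1\pmod{\varpi^m}$ and $\ord\det(\rho(\Fr_q)-1)=\beta$.
\item For $\ell\mid n$, the cokernel of $\psi(\ell)^{-1}\Fr_\ell-1$ on $T/\varpi^\mu T$ is isomorphic to $\cO/\varpi^{t_\ell}\oplus\cO/\varpi^\mu$, and $\mu\geq m+\sum_{\ell\mid n}t_\ell$.
\item $t_\ell\geq m$ for $\ell\mid n$.
\end{enumerate}
Its \textbf{twisted Kurihara number} and normalized valuation are
\[
\delta_\bn=\sum_{a\in(\Z/nq)^\times}\Bigl[\frac a{nq}\Bigr]\psi(a)\prod_{\ell\mid n}\log_\ell(a)\in\cO/\varpi^\mu,\qquad
v(\bn)=\ord(\delta_\bn)-\sum_{\ell\mid n}t_\ell,
\]
where $\ord(\delta_\bn)=\mu$ if $\delta_\bn=0$.
\end{defn}

Let $\nu(n)$ be the number of prime factors of $n$. We attach to the collection $\kn=\{\delta_\bn\}$ the invariants
\begin{gather*}
\partial^{(i)}=\lim_{m\to\infty}\inf\{v(\bn):\bn\text{ has depth }m,\ \nu(n)=i\},\\
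\ord(\kn)=\min\{i:\partial^{(i)}<\infty\},\qquad\partial^{(\infty)}=\inf_i\partial^{(i)}.
\end{gather*}
The infimum defining $\partial^{(i)}$ is non-decreasing in $m$. We say that $\kn$ \textbf{does not vanish} if some $\partial^{(i)}$ is $<\infty$. Its \textbf{Newton polygon} $\mathrm{NP}$ is then the largest convex non-increasing function on $[\ord(\kn),\infty)$ with $\mathrm{NP}(i)\leq\partial^{(i)}$ for all $i$.

\subsection{The main theorems}
\begin{thm}[Main Theorem I]\label{thm:I}
Let $f$, $r$, $p$ be as above and let $T$ be adapted. If $\kn$ does not vanish, then $\cork_\cO\Sel(\Q,W)=\ord(\kn)$, and
\begin{equation}\label{eq:str}
\Sel^{\mathrm{red}}(\Q,W)\simeq(F/\cO)^{\ord(\kn)}\oplus\bigoplus_{i\geq\ord(\kn)}\cO/\varpi^{\mathrm{NP}(i)-\mathrm{NP}(i+1)}.
\end{equation}
Under \eqref{eq:van}, the left side is $\Sel(\Q,W)$, and omitting condition {\rm(4)} of Definition \ref{def:datum} changes neither $\ord(\kn)$ nor $\mathrm{NP}$.
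\end{thm}
\begin{proof}
See \S\ref{sec:proof}.
\end{proof}

Once (4) is omitted, the data with $\psi=1$ and $t_\ell=0$ give the usual Kurihara numbers, up to the Euler factor at $q$. See also Remark \ref{rem:kim}.

Let $\Gamma=\Gal(\Q_\infty/\Q)$ for the cyclotomic $\Z_p$-extension, and let $\mathfrak a$ be the augmentation ideal of $\Lambda=\cO[[\Gamma]]$. Following \cite[\S3.5]{Kim}, we write (IMC at $\one$) for Kato's main conjecture \cite[Conj. 12.10]{Ka} for $V$ localized at $\mathfrak a$. It says that $\HH^2_{\mathrm{Iw}}$ and the quotient of $\HH^1_{\mathrm{Iw}}$ by Kato's zeta element have the same length at $\mathfrak a$.

\begin{thm}[Main Theorem II]\label{thm:II}
Let $T$ be adapted. Then $\kn$ does not vanish if and only if {\rm(IMC at $\one$)} holds. This is so in each of the following cases.
\begin{enumerate}
\item $L(\overline f,r)\neq0$, for instance $r\neq k/2$.
\item $f$ has complex multiplication.
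\item $f\in S_k(\Gamma_0(N))$, $r=k/2$, $p\geq5$, $f$ is good ordinary and $p$-distinguished, and $\Tb$ is irreducible.
\item $f$ belongs to an elliptic curve and $p$ is an odd Eisenstein prime of good reduction.
\end{enumerate}
\end{thm}
\begin{proof}
For the equivalence and (1), see \S\ref{subsec:end}. In case (2), the main conjecture holds in $\Lambda[1/p]$ for every $p$ by Burungale--Tian \cite[Thm. 2.6]{BT}. In case (3), it holds in $\Lambda[1/p]$ by Wan \cite[Thm. 4]{Wan}, as recalled in \cite[\S3.5]{Kim}. In case (4), Mazur's main conjecture holds by \cite{CGS,KY}, and it is equivalent to Kato's in $\Lambda[1/p]$ by \cite[\S17.13]{Ka}.
\end{proof}

Further cases of the main conjecture are proved in \cite{CLW,FoW,Xu}.

\subsection{Arithmetic applications}
\subsubsection{The whole Selmer group}
\begin{cor}\label{cor:whole}
Let $T$ be adapted. Then \eqref{eq:van} holds in each of the following cases.
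\begin{enumerate}
\item $f\in S_k(\Gamma_0(N))$, $r=k/2$, and some element of $G$ acts on $\Tb$ by a scalar $\neq1$. Such an element exists whenever $p\geq5$ and $\Tb$ is irreducible.
\item $f$ has complex multiplication, $T$ is induced, $p$ is arbitrary, and $\HH^0(\Q,W)=\HH^0(\Q,W^*)=0$.
\end{enumerate}
So \eqref{eq:str} describes $\Sel(\Q,W)$, under {\rm(IMC at $\one$)} in case {\rm(1)} and unconditionally in case {\rm(2)}.
\end{cor}
\begin{proof}
(1) Here $W^*\simeq W$. A limit of powers of the given element acts on $T$ by the Teichm\"uller lift of the scalar. It is central in $\Gal(L_T/\Q)$, so Sah's lemma applies.

Now let $p$ be odd and suppose that the residual image $\overline G$ is irreducible and contains no scalar $\neq 1$. Then $\overline G\cap\mathrm{SL}_2$ is a non-trivial normal subgroup of odd order. By Dickson's classification it is diagonalizable, and $\overline G$ normalizes the diagonal torus. Every antidiagonal $w\in\overline G$ has $w^2=-\det w$, so $\det w=-1$. Hence $\det\overline G=\{\pm1\}$, which forces $p=3$.

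(2) By Shapiro's lemma we may pass to the CM field. There the group is abelian and acts by a character which is non-trivial modulo $\varpi$. Sah's lemma applies again.
\end{proof}

\subsubsection{The length formula and its sharpness}
\begin{cor}\label{cor:length}
Under the hypotheses of Theorem \ref{thm:I},
\[
0\leq\len_\cO\Sel(\Q,W)_{/\mathrm{div}}-\bigl(\partial^{(\ord(\kn))}-\partial^{(\infty)}\bigr)\leq\len_\cO Z+\len_\cO Z^*.
\]
If $\Sel(\Q,W)$ is finite, the middle term is zero if and only if $Z=Z^*=0$.
\end{cor}
\begin{proof}
By \eqref{eq:str} and \S\ref{subsec:end}, the quantity in parentheses is the length of $\Sel^{\mathrm{red}}(\Q,W)_{/\mathrm{div}}$. The module $(Z^*)^\perp$ contains the divisible part and has colength at most $\len Z^*$. If the Selmer group is finite, the pairing is perfect and this colength equals $\len Z^*$.
\end{proof}

\subsection{Remarks on earlier work}
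\subsubsection{}
Structure theorems of this kind go back to Kolyvagin, Mazur--Rubin \cite{MR} and Kurihara \cite{Ku}. Versions based on Kolyvagin systems of rank zero are given in \cite{An}, which includes character twists of elliptic curves, and in \cite{R0}. Away from the self-dual case, \cite[Thm. 1.8]{Kim} gives the length of a finite Selmer group under the large image assumption. The value of $\partial^{(\infty)}$ for the usual Kurihara numbers is studied in \cite{BCGS,CS}; we say nothing about it. Those papers also twist by characters close to the trivial one, but in the cyclotomic direction and in order to make a zeta element non-zero.

\subsubsection{}
The principle that an Euler system is a multiple of a determinant is developed by Burns--Sano \cite{BS}, Bullach--Burns \cite{BB} and Sakamoto--Kurihara \cite{SK}, under hypotheses that we cannot assume. Our proof of it in \S\ref{sec:kato} produces generic Bockstein maps from auxiliary tame primes and commutators. This technique appears in a preprint of OpenAI \cite{OA}, in work of Fan and Wan, and in axiomatic form in Xu \cite{Xu}; see \cite[\S1.7]{Xu} for its history. Xu treats the prime $\varpi\Lambda$ for odd $p$ and absolutely irreducible $\Tb$. We need all height one primes, all tame levels and all $(p,\Tb)$, so we give a full proof.

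\section{Galois images and Selmer complexes}\label{sec:prelim}
\subsection{Galois images}
Recall that $V$ is odd and absolutely irreducible, has distinct Hodge--Tate weights, and is not induced from a real quadratic field \cite{Ri}. For a finite set $S$ of primes, let $G_S$ be the Galois group of the maximal extension unramified outside $S\cup\{\infty\}$, and let $L_S=\Q^{\mathrm{ab}}(v^{1/p^\infty}:v\in S)$.

\begin{lem}\label{lem:image}
\begin{enumerate}
\item For every continuous $p$-adic character $\chi$, restriction to $G'\cap\ker\rho$ is injective on $\HH^1(\Q,V\otimes\chi)$.
\item There is $\sigma\in G_{L_S}$ with $\sigma-1$ invertible on $V$. If $\Tb$ is absolutely irreducible, we can take $\sigma-1$ invertible on $T$.
\item An adapted lattice exists.
\end{enumerate}
\end{lem}
\begin{proof}
If $\rho(G')$ were finite, an open normal subgroup of $\rho(G)$ meeting it trivially would be central, hence scalar. This contradicts the Hodge--Tate weights, so $\fh\neq0$. Since $G$ normalizes $\fh$ and $V$ is irreducible, $V$ is a semisimple $\fh$-module and $V^\fh=0$.

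(1) It follows that $\fh$ is reductive and $\HH^1(\fh,V)=0$ \cite[Thm. 10]{HS}. Thus $\HH^1(\rho(G'),V)=0$ by Lazard's comparison \cite[V.2.4]{La}. As $V^{G'}=0$, inflation-restriction gives (1).

(2) If there is no such $\sigma$, the normal subgroup $\rho(G_{L_S})\subset\mathrm{SL}(V)$ is unipotent, hence trivial. Then $\rho(G')$ is a quotient of $\Gal(L_S/\Q^{\mathrm{ab}})\subset\Z_p(1)^S$. So $\fh$ is abelian and $G$ acts on it by the cyclotomic character. Its elements are then nilpotent, contradicting $V^\fh=0$.

If $\Tb$ is absolutely irreducible, the image of $G'$ in $\mathrm{SL}(\Tb)$ is not a $p$-group, since a normal $p$-subgroup would act trivially. It therefore contains a non-trivial element of order prime to $p$. This element has no eigenvalue $1$, and it comes from $G_{L_S}$ because $L_S/\Q^{\mathrm{ab}}$ is pro-$p$.

(3) It suffices to find $0\neq Y\in\fh$ whose eigenlines lie in one $G$-orbit, for then $T=\cO[G]v$ satisfies (a) for any eigenvector $v$. If complex conjugation $c$ acts non-trivially on $\fh$, take $Y$ with $cYc=-Y$. Otherwise $\fh$ is diagonal in an eigenbasis of $c$. Then $G$ permutes the two eigenlines, and does so transitively since $V$ is irreducible.
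\end{proof}

\subsection{Selmer complexes}\label{subsec:selmer}
\subsubsection{}
Let $\Sigma$ be the set of primes dividing $Np$. Fix a prime $v_0\notin\Sigma$ with $\Fr_{v_0}-1$ invertible on $V$, and put $\Sigma^+=\Sigma\cup\{v_0\}$. As in \cite{Ne}, a choice of maps of complexes $\RG(\Q_v,T)\to L_v$ defines a Selmer complex
\[
K=\fib\Bigl(\RG(G_{\Sigma^+},T)\to\bigoplus_{v\in\Sigma^+\cup\{\infty\}}L_v\Bigr),
\]
where $\fib$ is the mapping cone shifted by $-1$. We always take $L_\infty=\tau_{\geq2}\RG(\R,T)$, which is zero for odd $p$. Tensor products of complexes are derived, and $(-)^\vee$ is the Pontryagin dual.

The complex $K$ receives a map from cohomology with compact support, formed with Tate cohomology at $\infty$. Poitou--Tate duality therefore gives a map $\HH^2(K)^\vee\to\HH^1(G_{\Sigma^+},W^*)$. Restricting to $\cH$, we obtain
\[
\alpha:\HH^1(K\otimes F/\cO)\to\Hom_G(\cH,W),\qquad\alpha^*:\HH^2(K)^\vee\to\Hom_G(\cH,W^*).
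\]
Let $\HH^2(K)^\circ$ be the annihilator of $\ker\alpha^*$. Let $\mathrm{bock}:\HH^1(K\otimes F/\cO)\to\HH^2(K)$ be the connecting map, and put
\[
\mathrm{Red}(K)=\alpha\bigl(\mathrm{bock}^{-1}\HH^2(K)^\circ\bigr).
\]

\subsubsection{}
We use two Selmer complexes. For the Bloch--Kato complex $K_f$, we take $L_v$ to be the cone of $\HH^1_f(\Q_v,T)[-1]\to\RG(\Q_v,T)$ for $v\in\Sigma^+$. Then $\HH^1(K_f\otimes F/\cO)=\Sel(\Q,W)$ and $\HH^2(K_f)^\vee=\Sel(\Q,W^*)$. By the generalized Cassels--Tate pairing we mean $(x,y)\mapsto y(\mathrm{bock}\,x)$; compare \cite{Fl} and \cite[Ch. 10]{Ne}. Thus $\mathrm{Red}(K_f)\simeq\Sel^{\mathrm{red}}(\Q,W)$.

Next let $\lambda:\RG(\Q_p,T)\to\cO[-1]$ be a morphism whose kernel on $\HH^1$ is $\HH^1_f$. The complex $K_\lambda$ is defined by $L_p=\cO[-1]$, by $L_{v_0}=\RG(\Q_{v_0},T)$, and by $L_v=0$ at the other finite places.

\begin{lem}\label{lem:red}
For $K_f$ and $K_\lambda$, the maps $\alpha$ and $\alpha^*$ have finite kernels. Moreover $\mathrm{Red}(K_\lambda)=\mathrm{Red}(K_f)$.
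\end{lem}
\begin{proof}
Let $K'$ have the local condition of $K_f$ at $v_0$ and those of $K_\lambda$ elsewhere. There are maps of Selmer complexes $K_f\to K'\leftarrow K_\lambda$, and their cones have finite cohomology by \eqref{eq:eul} and the choice of $v_0$. The kernels are finite by Lemma \ref{lem:image}(1), since $V^*(1)$ is a twist of $V$.

Let $K$ be $K_f$ or $K_\lambda$. The map $\HH^2(K)^\circ\to\HH^2(K')^\circ$ is onto, because both modules are images of $\Hom_G(\cH,W^*)^\vee$. Let $x'\in\mathrm{bock}^{-1}\HH^2(K')^\circ$ and lift $\mathrm{bock}\,x'$ to $\HH^2(K)^\circ$. The lift is torsion, so it is $\mathrm{bock}\,x$ for some $x$. The image of $x$ differs from $x'$ by an element of $\HH^1(K')\otimes F/\cO$, and $\HH^1(K)\otimes F/\cO$ maps onto this module. Hence $\mathrm{bock}^{-1}\HH^2(K)^\circ$ maps onto $\mathrm{bock}^{-1}\HH^2(K')^\circ$, and $\mathrm{Red}(K)=\mathrm{Red}(K')$.
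\end{proof}

\section{Kato's zeta elements and determinants}\label{sec:kato}
\subsection{Kato's Euler system}
Let $\Delta_\ell$ be the maximal $p$-quotient of $(\Z/\ell)^\times/\{\pm1\}$. For square-free $n$ prime to $Np$, let $\Delta_n=\prod_{\ell\mid n}\Delta_\ell=\Gal(\Q(n)/\Q)$ and $R_n=\Lambda[\Delta_n]$. This is a Cohen--Macaulay local ring of dimension two. Let $\cT_n=T\otimes R_n$, where $G$ acts on $R_n$ through the inverse of the tautological character. For $\ell\nmid Npn$ put $P_\ell=\det(1-\Fr_\ell\mid\cT_n(-1))$, a non-zero-divisor of $R_n$. We write $x(\one)\in\cO$ for the augmentation of $x$. Fix a basis $\omega$ of $\mathrm{Fil}^0\mathbf D_{\mathrm{dR}}(V)$ and write $\exp^*(x)=c(x)\,\omega$.

\begin{thm}[Kato]\label{thm:kato}
There are a multiple $N_0$ of $2Npv_0$, classes $z_n\in\HH^1(\Z[1/Npn],\cT_n)$ for all square-free $n$ prime to $N_0$, and $\mathfrak u\in\varprojlim\cO[\Delta_n]$ with $\mathfrak u(\one)\neq0$, such that the following hold.
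\begin{enumerate}
\item $z_{n\ell}$ maps to $P_\ell z_n$.
\item Let $\bar z_n$ be the image of $z_n$ in $\HH^1(\Q(n)\otimes\Q_p,T)$. For every character $\chi$ of $\Delta_n$,
\[
\sum_{\sigma\in\Delta_n}\chi^{-1}(\sigma)\,\sigma c(\bar z_n)=\chi(\mathfrak u)\,L_{(n)}(\overline f,\chi^{-1},r)/\Omega,
\]
where $L_{(n)}$ omits the Euler factors at the primes dividing $n$.
\item $z_n$ is non-zero at every minimal prime of $R_n$. At $\mathfrak a$, the class $z_1$ generates the same module as Kato's zeta element.
\end{enumerate}
\end{thm}
\begin{proof}
We use the notation of \cite{Ka}. By Lemma \ref{lem:image}(2) there is a prime $l\nmid Np$ at which the Euler factor of $L(\overline f,s)$ is finite at $s=r$. Choose a non-trivial primitive character $\kappa$, whose conductor $A$ is a power of $l$, such that the Betti class $\sum_a\kappa(a)\delta(f,k-1,a(A))$ has non-zero component of sign $(-1)^{k-r-1}$. This class computes a $\kappa$-twisted critical value, so $\kappa$ exists by \cite{Ro} and \cite[13.5, 13.11]{Ka}. Choose $c,d>1$ prime to $6Npl$, with $d\equiv1\pmod N$ and $\kappa(c),\kappa(d)\neq1$. Put $N_0=6cdlNpv_0$. The classes
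\[
\sum_a\kappa(a)\;{}_{c,d}z^{(p)}_{np^s}\bigl(f,r,k-1,a(A),\mathrm{prime}(npA)\bigr)
\]
have coefficients in one fixed lattice. Let $z_n$ be a fixed non-zero multiple of their corestriction to $\Q_\infty\Q(n)$.

Then (1) is \cite[Prop. 8.12]{Ka}. By \cite[Thms. 6.6 and 9.7]{Ka}, the dual exponentials of these classes give the twisted $L$-values multiplied by a non-zero constant, by the inverse Euler factors at $l$ and $p$, and by
\[
(c^2-c^{r+2-k}\kappa(c)^{-1}\sigma_c)(d^2-d^r\kappa(d)\sigma_d).
\]
None of these factors vanishes at $\one$. This gives (2), and with \cite[Thm. 13.5]{Ka} the first half of (3). The second half follows from \cite[13.10, 13.11]{Ka}.
\end{proof}

\subsection{Basic elements}
\subsubsection{}
Let $R$ be a Noetherian local ring and let $C=[R^{a+1}\xrightarrow{d}R^a]$ be placed in degrees $1,2$. The signed maximal minors of $d$ form a vector $\mathbf b(d)\in\HH^1(C)$. The module $\cB(C)=R\,\mathbf b(d)$ depends only on $C$ in the derived category, and its formation commutes with base change. Let $[E]$ denote a square matrix $E$ placed in degrees $1,2$. We use three facts.
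\begin{enumerate}
\item[(B1)] For an exact triangle $C\to C'\to[E]$, the module $\cB(C')$ is the image of $\det(E)\cB(C)$.
\item[(B2)] For an exact triangle $[E]\to C'\to C$, the image of $\cB(C')$ is $\det(E)\cB(C)$.
\item[(B3)] If $R$ is Cohen--Macaulay and the ideal $J$ of maximal minors is $R$ or has height $\geq2$, then $\cB(C)=\HH^1(C)$.
\end{enumerate}
The first two are computations with block triangular matrices. For the third, any $z\in\ker d$ satisfies $\mathbf b_iz_j=\mathbf b_jz_i$ by Cramer's rule. So $\mathbf b_i\mapsto z_i$ defines an element of $\Hom_R(J,R)=R$.

We also use that, for a quotient $R'$ of $R$ and a perfect complex $C$ over $R$, any finite free representative of $C\otimes R'$ lifts to one of $C$. Indeed, it is the sum of the minimal representative and a split acyclic complex.

\subsubsection{}
Put
\begin{align*}
C_n&=\fib\bigl(\RG(\Z[1/Npn],\cT_n)\to\tau_{\geq2}\RG(\R,\cT_n)\bigr),\\
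C_n^+&=\fib\bigl(C_n\to\RG(\mathbb F_{v_0},\cT_n)\bigr).
\end{align*}
Complex conjugation acts trivially on $R_n$. Hence $C_n$ is an extension of $\tau_{\leq1}\RG(\R,T)\otimes R_n$ by the fibre of the full restriction to $\R$, so it is perfect and commutes with base change. By the theorems of Poitou and Tate it is represented in degrees $[0,2]$ and has Euler characteristic $-1$. Since $\HH^0(C_n^+\otimes\mathbb F)=0$, the complex $C_n^+$ has the shape $[R_n^{a+1}\to R_n^a]$. Let $\mathbf b_n$ generate $\cB(C_n^+)$. For $\ell\nmid N_0n$ there is an exact triangle
\begin{equation}\label{eq:gysin}
C_n\to C_{n\ell}\otimes R_n\to[\,1-\Fr_\ell\mid\cT_n(-1)\,],
\end{equation}
and likewise for $C^+$.

\begin{thm}\label{thm:div}
There are $\mathfrak e\in\varprojlim R_n$ with $\mathfrak e(\one)\neq0$, and $h_n\in R_n$, such that $\mathfrak e z_n=h_n\mathbf b_n$ for all square-free $n$ prime to $N_0$. We have $h_n(\one)\in\cO^\times h_1(\one)$. Finally, $h_1(\one)\neq0$ if and only if {\rm(IMC at $\one$)} holds.
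\end{thm}

The proof occupies the rest of this section.

\subsection{The divisibility at a height one prime}
Fix $n$ and write $R=R_n$ and $\cT=\cT_n$. Let $S$ be the set of primes dividing $Npn$, and $\Phi=\bigoplus_{v\in S}\HH^2(\Q_v,\cT)$. Fix a height one prime $\fp$ of $R$, with residue field $\Bbbk$, and put $U=\cT\otimes\Bbbk$.

If $p\notin\fp$, then $R_\fp$ is a discrete valuation ring and $U$ is a twist of $V$. If $p\in\fp$, then $\Bbbk$ is the fraction field of $\mathbb F[[\Gamma]]$. The module $\Phi$ is finitely generated over $\cO$, since no prime splits completely in $\Q_\infty$. Hence $\Phi_\fp=0$ if $p\in\fp$. In all cases $\Phi_\fp$ is torsion of projective dimension $\leq1$; let $\phi$ generate its Fitting ideal. Neither $U$ nor $U^*(1)$ has $G$-invariants, so $(C_n)_\fp$ is represented in degrees $1,2$.

\begin{prop}\label{prop:local}
We have $\phi z_n\in\cB((C_n)_\fp)$.
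\end{prop}

We shall add tame variables until (B3) applies, and then specialize.

\subsubsection{Selmer groups over $\Bbbk$}
For $v\in S\cup\{\infty\}$, let $\cL_v$ be the image of $\HH^1(\Q_v,\cT)_\fp$ in $\HH^1(\Q_v,U)$. Let $\cX\subset\HH^1(G_S,U)$ be the Selmer group defined by the $\cL_v$, and $\cY\subset\HH^1(G_S,U^*(1))$ the dual Selmer group. The local cohomology of $\cT$ in degrees $\geq2$ has projective dimension $\leq1$ at $\fp$. So the perfect complex $\tau_{\leq1}\RG(\Q_v,\cT)_\fp$ has cohomology $\HH^0(\Q_v,U)$ and $\cL_v$ after tensoring with $\Bbbk$. Comparing Euler characteristics, $\dim\cL_v-\dim\HH^0(\Q_v,U)$ is $2$ for $v=p$, is $-1$ for $v=\infty$, and is $0$ otherwise. Global duality gives
\[
\dim\cX=a+1,\qquad\text{where }a=\dim\cY.
\]

\subsubsection{The reducible case}
Suppose that $p\in\fp$ and $\Tb$ is reducible. We claim that $\cY=0$, by an argument of Coates and Sujatha \cite{CoS}. Classes in $\cY$ are locally trivial at all $v\in S$, and the constituents of $U^*(1)$ have no local invariants there. By d\'evissage it suffices to show that a one-dimensional constituent $U_0$ has no such class.

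There is a totally imaginary abelian field $L$ such that $G_{L\Q_\infty}$ acts trivially on $U_0$. Restriction to this group is injective by Sah's lemma. It yields a $G$-homomorphism to $U_0$ from $X/pX$, where $X$ is the unramified Iwasawa module of $L\Q_\infty$. By Ferrero--Washington \cite{FeW}, $X/pX$ is finite. No open subgroup of $G$ fixes a non-zero vector of $U_0$, so the homomorphism is zero.

Thus $\HH^1(C_n\otimes\Bbbk)=\cX$ has dimension one and $\HH^2(C_n\otimes\Bbbk)=0$. Hence $\cB((C_n)_\fp)$ is all of $\HH^1$, and the proposition holds. As $F$ is large, we may assume from now on that $U$ is absolutely irreducible.

\subsubsection{Tame heights}
Choose linear sections of $\cX$ and $\cY$ into cocycles. For $x\in\cX$ and $y\in\cY$, the class $x\cup y\in\HH^2(G_S,\Bbbk(1))$ is locally trivial, hence zero. Choose cochains $\xi=\xi_{x,y}$, bilinear in $(x,y)$, with $d\xi=x\cup y$. Fix a basis of $\Z_p(1)$. For $\sigma\in G_{L_S}$ with $\sigma-1$ invertible on $U$, define a bilinear form on $\cX\times\cY$ by
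\[
H_\sigma(x,y)=\xi_{x,y}(\sigma)-\langle(\sigma-1)^{-1}x(\sigma),y(\sigma)\rangle.
\]
Such $\sigma$ exist by Lemma \ref{lem:image}(2).

\begin{lem}\label{lem:hankel}
In suitable bases $x_0,\dots,x_a$ of $\cX$ and $y_0,\dots,y_{a-1}$ of $\cY$, the $\Bbbk$-span of the $H_\sigma$ contains the forms with matrices $(\delta_{i+j,a-1})$ and $(\delta_{i+j,a})$.
\end{lem}
\begin{proof}
Let $\cH_U$ be the kernel of the action of $G'$ on $U$. For $g,g'\in\cH_U$, the commutator $\gamma=[g,g']$ lies in $G_{L_S}$, and $x(\gamma)=y(\gamma)=0$. The relation $\xi(g_1g_2)=\xi(g_1)+\xi(g_2)-\langle x(g_1),g_1y(g_2)\rangle$ on $G'$ gives
\begin{equation}\label{eq:comm}
H_{\gamma\sigma}(x,y)-H_\sigma(x,y)=\langle x(g'),y(g)\rangle-\langle x(g),y(g')\rangle.
\end{equation}
Restriction to $\cH_U$ is injective on $\cX$ and $\cY$. For $p\notin\fp$ this is Lemma \ref{lem:image}(1). For $p\in\fp$, apply Sah's lemma to an element acting trivially on $\Tb$ and non-trivially on $\Q_\infty$.

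Suppose that $U\not\simeq U^*(1)$. The evaluations at $g\in\cH_U$ span a $G$-submodule of $\Hom(\cX,U)\oplus\Hom(\cY,U^*(1))$. By injectivity and Schur's lemma it is the whole space. The right side of \eqref{eq:comm} is bilinear in the two evaluations, so the $H_\sigma$ span all bilinear forms.

Suppose that $U\simeq U^*(1)$, so that $p\notin\fp$. The pairing $U\times U\to\Bbbk(1)$ is alternating. Indeed, if it were symmetric, its two isotropic lines would be the eigenlines of complex conjugation, and $V$ would be induced from a real quadratic field. The evaluations now span $\Hom(\cX+\cY,U)$. By \eqref{eq:comm}, the span contains every form on $\cX\times\cY$ which is symmetric on $\cX\cap\cY$. Take bases that begin with a common basis of $\cX\cap\cY$.
\end{proof}

Fix $\sigma_1,\dots,\sigma_g$ such that the $H_{\sigma_i}$ span a space containing these two forms.

\subsubsection{Patching}
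For each $m$ choose distinct primes $\ell_1,\dots,\ell_g$, depending on $m$ and prime to $N_0n$, which split completely in $\Q(\zeta_{p^{m+1}},v^{1/p^m}:v\in S)$. We arrange that $\Fr_{\ell_i}\to\sigma_i$ in $G_S$ as $m\to\infty$. Let $\chi_i:\Delta_{\ell_i}\to\Z/p^m$ be the surjection normalized by $\mathrm{inv}_{\ell_i}(\chi_i\cup t)=t(\Fr_{\ell_i})$ for unramified $t\in\HH^1(\Q_{\ell_i},\Z/p^m(1))$. It is trivial on $G_{\Q_v}$ for $v\in S\cup\{\infty\}$.

Put $\cS=R[[X_1,\dots,X_g]]$ and $\cS_m=\cS/((1+X_i)^{p^m}-1)_i$. Let $C^{(m)}$ be the base change of $C_{n\ell_1\cdots\ell_g}$ to $\cS_m$ along $\prod_i(1+X_i)^{\chi_i}$. By \eqref{eq:gysin}, it has a free representative whose reduction modulo $X=(X_1,\dots,X_g)$ is an extension of $[E_m]=\bigoplus_i[1-\Fr_{\ell_i}\mid\cT(-1)]$ by a fixed representative of $C_n$. Represent $z_{n\ell_1\cdots\ell_g}$ by a cocycle reducing to $\det(E_m)z_n$. For $v\in S$, represent localization by a chain map to $D_v\otimes_R\cS_m$, where $D_v$ is a fixed finite free representative of $\RG(\Q_v,\cT)$.

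These data are matrices of fixed size. Lift them to the compact ring $\cS$ and pass to a convergent subsequence. We obtain a complex $C^\infty$ over $\cS$, a cocycle $z^\infty$ and localization maps. After tensoring with any $\cS$-module of finite length, they agree with the data at level $m$ for all large $m$ in the subsequence. The limit $E$ of $E_m$ has determinant $\prod_i\det(1-\rho(\sigma_i))\notin\fp$.

Let $\fq=(\fp,X)$. Then $C^\infty_\fq/X\simeq(C_n)_\fp$, and $z^\infty$ maps to a unit multiple of $z_n$. So it suffices to prove that $\phi z^\infty\in\cB(C^\infty_\fq)$.

Write $C^\infty_\fq=[\mathbf P^1\xrightarrow{d}\mathbf P^2]$. Localization gives a map $\mathbf P^2\to\Phi\otimes_R\cS_\fq$ which kills the image of $d$. It is onto by Poitou--Tate duality and Nakayama's lemma, since $U^*(1)^G=0$. Its kernel $\mathbf P'$ is free, and its inclusion in $\mathbf P^2$ has determinant $\phi$. Put $C'=[\mathbf P^1\xrightarrow{d'}\mathbf P']$. Then $z^\infty\in\HH^1(C')$ and $\cB(C^\infty_\fq)=\phi\cB(C')$. It remains to show that (B3) applies to $C'$.

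For an $\cS_\fq/\fp$-module $\mathcal N$, we have
\[
\HH^1(C'\otimes\mathcal N)=\ker\bigl(\HH^1(C^\infty\otimes\mathcal N)\to\mathrm{Tor}_1^R(\Phi,\mathcal N)\bigr).
\]
This is the group of classes whose localizations at $v\in S$ lie in $\cL_v\otimes_\Bbbk\mathcal N$. In particular $\HH^1(C'\otimes\Bbbk)=\cX$, and $\HH^2(C'\otimes\Bbbk)$ has dimension $a$. The completion of $\cS_\fq/\fp$ is $\Bbbk[[X]]$. Over it, the minimal representative of $C'$ has differential
\[
\textstyle\sum_iX_i\beta_i+(\text{terms of degree}\geq2),\qquad\beta_i:\cX\to\HH^2(C'\otimes\Bbbk).
\]

\begin{lem}\label{lem:recip}
If $x_1,\dots,x_g\in\cX$ satisfy $\sum_i\beta_i(x_i)=0$, then $\sum_iH_{\sigma_i}(x_i,y)=0$ for all $y\in\cY$.
\end{lem}
\begin{proof}
Let $A=R/\fp$. Let $\mathcal N=Ae_0\oplus\dots\oplus Ae_g$, with $X_ie_0=0$ and $X_ie_j=\delta_{ij}e_0$ for $j\geq1$. The hypothesis provides a class in $\HH^1(C'\otimes\mathcal N_\fp)$ which is $\sum x_ie_i$ modulo $e_0$. Multiply it and $y$ by suitable non-zero elements of $A$. We may then assume that the class comes from $\HH^1(C^\infty\otimes\mathcal N)$ and that its localizations are orthogonal to $y$ over $A$. We may also assume that $x_j$, $y$, $\xi_j=\xi_{x_j,y}$, $(\sigma_i-1)^{-1}x_j(\sigma_i)$ and $(\sigma_i-1)^{-1}y(\sigma_i)$ are all integral.

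Let $I\subset A$ be an open ideal and take $m$ large. Modulo $I$, the class is represented by a Galois cocycle $we_0+\sum x_je_j$, unramified outside $S\cup\{\ell_1,\dots,\ell_g,\infty\}$. The cocycle condition reads $dw=\sum_j\chi_j\cup x_j$. Hence
\[
\Theta=w\cup y+\textstyle\sum_j\chi_j\cup\xi_j
\]
is a $2$-cocycle with values in $(A/I)(1)$. At $v\in S\cup\{\infty\}$ the $\chi_j$ vanish and $w$ is orthogonal to $y$, so $\mathrm{inv}_v\Theta=0$. At $\infty$, this orthogonality comes from the definition of $C_n$.

On $G_{\Q_{\ell_i}}$, the cocycle $y$ is a coboundary, and $x_j=du_j$ with $u_j=(\sigma_i-1)^{-1}x_j(\sigma_i)$. There
\[
\Theta=\bigl(w+\textstyle\sum_j\chi_j\cup u_j\bigr)\cup y+\sum_j\chi_j\cup(\xi_j-u_j\cup y).
\]
The first term is the product of a cocycle and a coboundary. Each $\xi_j-u_j\cup y$ is an unramified cocycle, and $\chi_j$ is unramified at $\ell_i$ for $j\neq i$. So $\mathrm{inv}_{\ell_i}\Theta=H_{\sigma_i}(x_i,y)$. The invariants sum to zero, and $I$ is arbitrary.
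\end{proof}

The map $\sum H_{\sigma_i}:\cX^g\to\cY^*$ is onto by Lemma \ref{lem:hankel}. By Lemma \ref{lem:recip} it factors through $\sum\beta_i$, whose target has the same dimension. Hence there is an isomorphism $\HH^2(C'\otimes\Bbbk)\simeq\cY^*$ which carries each $\beta_i$ to $H_{\sigma_i}$.

Let $J$ be the ideal of maximal minors of $d'$. If $a=0$ it is the unit ideal. Otherwise, Lemma \ref{lem:hankel} gives a linear substitution $\Bbbk[[X]]\twoheadrightarrow\Bbbk[[Y_1,Y_2]]$ after which $J$ contains elements with leading forms $Y_1^a$ and $Y_2^a$. So $\dim\cS_\fq/(J,\fp)\leq g-2$, and $\dim\cS_\fq/J\leq g-1$. The ring $\cS_\fq$ is Cohen--Macaulay of dimension $g+1$, so $J$ has height at least two. This proves Proposition \ref{prop:local}.\qed

\subsection{Proof of Theorem \ref{thm:div}}
For $v\in\Sigma$ we have $\HH^2(\Q_v,\cT_n)=\cT_n(-1)_{G_{\Q_v}}$ and $V(-1)_{G_{\Q_v}}=0$. Choose finitely many $g_i\in G_{\Q_v}$ with $\sum(g_i-1)V(-1)=V(-1)$. Some $2\times2$ minor $\mathfrak e_v\in\varprojlim R_n$ of the matrix $(g_i-1)_i$ has $\mathfrak e_v(\one)\neq0$, and it lies in the Fitting ideal of $\HH^2(\Q_v,\cT_n)$ for all $n$. Put $\mathfrak e_0=\det(\Fr_{v_0}-1\mid\cT_n)$ and $\mathfrak e=\mathfrak e_0\prod_{v\in\Sigma}\mathfrak e_v$. Then $\mathfrak e z_n$ lies in $\HH^1(C_n^+)$, a submodule of a free module.

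We claim that $\mathfrak e z_n\in(R_n)_\fp\mathbf b_n$ for every height one prime $\fp$. Suppose that $p\notin\fp$ and that the character of $\Delta_n$ determined by $\fp$ is trivial on $\Delta_\ell$ for some $\ell\mid n$. By Theorem \ref{thm:kato}(1), \eqref{eq:gysin} and (B1), both $z_n$ and $\mathbf b_n$ are, up to units, $P_\ell$ times their counterparts for $n/\ell$. The claim then follows by induction. In the remaining cases $\HH^2(\Q_\ell,\cT_n)_\fp=0$ for all $\ell\mid n$, and the claim follows from Proposition \ref{prop:local} and (B2).

By Proposition \ref{prop:local} and Theorem \ref{thm:kato}(3), $\mathbf b_n$ is non-zero at every minimal prime. So $\mathfrak e z_n=h_n\mathbf b_n$ for a unique $h_n$ in the total ring of fractions. It is regular in codimension one, hence lies in $R_n$. Projecting to $\Lambda$ and cancelling $\prod_{\ell\mid n}P_\ell$, we see that $h_n$ maps to a unit multiple of $h_1$.

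Finally, $\Lambda_{\mathfrak a}$ is a discrete valuation ring, so $\HH^1(C_1^+)/\mathbf b_1$ and $\HH^2(C_1^+)$ have the same length at $\mathfrak a$. At $\mathfrak a$ the element $\mathfrak e$ is a unit and the local $\HH^2$ at $v\in\Sigma$ vanish, so $C_1^+$ computes Kato's Iwasawa cohomology there. Thus (IMC at $\one$) says exactly that $h_1\notin\mathfrak a$.\qed

\section{The explicit reciprocity law and a determinant formula}\label{sec:erl}
\subsection{The dual exponential map in tame extensions}
For $x\in\HH^1(\Q(n)\otimes\Q_p,T)$ put
\[
\lambda_n(x)=\sum_{\sigma\in\Delta_n}\mathrm{Tr}_{\Q(\zeta_n)/\Q}\bigl(\zeta_n\cdot\sigma^{-1}c(x)\bigr)\,\sigma\in F[\Delta_n].
\]
This map is $\cO[\Delta_n]$-linear. Its augmentation is $(-1)^{\nu(n)}\lambda_1\circ\mathrm{cores}$.

\begin{lem}\label{lem:lambda}
After dividing $\omega$ by a power of $p$ independent of $n$, each $\lambda_n$ is induced by a morphism $\RG(\Q_p,T\otimes\cO[\Delta_n])\to\cO[\Delta_n][-1]$. These can be chosen so that their base changes to $\cO$ are $\pm\lambda$ for one morphism $\lambda$.
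\end{lem}
\begin{proof}
We first bound $\mathrm{Tr}_{K/\Q_p}(b\,c(x))$ uniformly for unramified $K/\Q_p$, $b\in\cO_K$ and $x\in\HH^1(K,T)$. Let $\mathbf V=(\mathbf B^+_{\mathrm{dR}}/t^k)\otimes V$, a Banach space. By Tate's theorem, $\HH^1(\Q_p,\mathbf V)$ is the $F$-line spanned by $\log\chi_{\mathrm{cyc}}\cup\omega$. The coboundaries are the image of a Banach space and have finite codimension in the cocycles, so they are closed. Hence the map from cocycles to $\HH^1(\Q_p,\mathbf V)$ is bounded.

In $\HH^1(K,\mathbf V)$ we have $x=\log\chi_{\mathrm{cyc}}\cup\exp^*(x)$ \cite[II, \S1.2]{Ka93}. Therefore $\mathrm{cores}(bx)=\mathrm{Tr}(b\,c(x))\log\chi_{\mathrm{cyc}}\cup\omega$. The left side is represented by a cocycle with values in the bounded set $W(\overline{\mathbb F}_p)\otimes T$. This gives the bound, so we may assume that all $\lambda_n$ are integral.

The local complex has $\HH^0=0$. The obstruction to lifting $\lambda_n$ to a morphism lies in $\mathrm{Ext}^2_{\cO[\Delta_n]}(\HH^2,\cO[\Delta_n])=\mathrm{Ext}^2_\cO(\HH^2,\cO)=0$. The base changes to $\cO$ agree up to sign on $\HH^1$, since corestriction has finite cokernel. So they differ by elements of the fixed finite group $\mathrm{Ext}^1_\cO(\HH^2(\Q_p,T),\cO)$. One more rescaling kills these differences.
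\end{proof}

\subsection{Mazur--Tate elements}
Let $\theta_n=\sum_{a\in(\Z/n)^\times}[a/n]\sigma_a\in\cO[\Delta_n]$. For a character $\chi$ of $\Delta_n$, put $g_n(\chi)=\sum_{a\in(\Z/n)^\times}\chi(a)\zeta_n^a$. Define $\theta_n^\circ$ by $\chi(\theta_n^\circ)=g_n(\chi)L_{(n)}(\overline f,\chi^{-1},r)/\Omega$. Theorem \ref{thm:kato}(2) says that
\begin{equation}\label{eq:erl}
\lambda_n(\bar z_n)=\mathfrak u\,\theta_n^\circ.
\end{equation}
Evaluating Gauss and Ramanujan sums in the Fourier expansion gives
\[
\chi(\theta_n)=g_n(\chi)\frac{L(\overline f,\chi^{-1},r)}{\Omega}\prod_{\ell\mid n,\ \ell\nmid\mathrm{cond}\,\chi}\chi\bigl(P_\ell+(\ell-1)(P_\ell-1)\bigr).
\]
For $\ell$ in this product, $g_n(\chi)=-\chi(\ell)g_{n/\ell}(\chi)$. Let $\mathrm N_\ell\in\Z[\Delta_\ell]$ be the image of $\sum_{a\in(\Z/\ell)^\times}\sigma_a$. Comparing values at all $\chi$, we find
\begin{equation}\label{eq:theta}
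\theta_n=\sum_{n'\mid n}\theta^\circ_{n'}\prod_{\ell\mid n/n'}\sigma_\ell(1-P_\ell)\mathrm N_\ell,
\end{equation}
where $\sigma_\ell$ and $P_\ell$ are taken in $\cO[\Delta_{n'}]$. By induction, $\theta_n^\circ\in\cO[\Delta_n]$.

\subsection{From zeta elements to twisted Kurihara numbers}
\subsubsection{}
Let $K=K_\lambda$, with $\lambda$ as in Lemma \ref{lem:lambda}. It is the fibre of $\lambda:C_1^+\otimes\cO\to\cO[-1]$. So we can fix a representative $K=[P\xrightarrow{M}Q]$ in degrees $1,2$, with $P$ and $Q$ free of the same rank.

Let $K(n)$ be obtained from $K$ by allowing ramification at the primes dividing $n$. The exact triangle $K\to K(n)\to\bigoplus_{\ell\mid n}[\Fr_\ell-\ell\mid T]$ shows that $K(n)$ is represented by
\begin{equation}\label{eq:block}
\begin{pmatrix}M&(B_\ell)_\ell\\0&\bigoplus_\ell(\Fr_\ell-\ell)\end{pmatrix},\qquad B_\ell:T\to Q.
\end{equation}
Let $C_\ell:P\to T$ be the degree one part of a chain map representing $K\to\RG(\mathbb F_\ell,T)$. Suppose that $\ell\equiv1\pmod{\varpi^j}$. All that we shall use about these maps is the following.
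\begin{enumerate}
\item[(C)] If $x\in\varpi^{-j}P$ and $Mx\in Q$, then $x$ defines a class $\hat x\in\HH^1(G_{\Sigma^+},W[\varpi^j])$, and $C_\ell x=\hat x(\Fr_\ell)$ in $W[\varpi^j]/(\Fr_\ell-1)$.
\item[(B)] If $y\in(Q/MP)^\vee[\varpi^j]$, then $y$ defines a class $\hat y\in\HH^1(G_{\Sigma^+},W^*[\varpi^j])$. For $s\in T$ fixed by $\Fr_\ell$ modulo $\varpi^j$, we have $y(B_\ell s)=\epsilon_\ell\langle s,\hat y(\Fr_\ell)\rangle$, where the unit $\epsilon_\ell$ is independent of $s$ and $y$.
\end{enumerate}
Property (C) is the definition of $C_\ell$. Property (B) is the statement, part of Poitou--Tate duality, that the connecting map from the singular cohomology at $\ell$ is dual to localization at $\ell$.

\subsubsection{}
Let $\bn$ be a datum. For $\ell\mid n$, write $\psi(\ell)^{-1}\Fr_\ell-1$ in the Smith form $\mathrm{diag}(\varpi^{t_\ell},0)$ modulo $\varpi^\mu$. Let $v_\ell\in T$ be the second basis vector of the source, and $w_\ell:T\to\cO$ the second coordinate of the target. Put
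\[
\eta=\ord h_1(\one)+\beta-\ord(\mathfrak{eu})(\one)\in\Z\cup\{\infty\}.
\]

\begin{prop}\label{prop:det}
For each $\nu$ there is a constant $c$ such that every datum of depth $m>c$ with $\nu(n)=\nu$ satisfies
\[
\min\{v(\bn),m-c\}=\min\{\eta+\ord D_\bn,m-c\}.
\]
Here $D_\bn\in\cO$ is the coefficient of $X_n=\prod_{\ell\mid n}X_\ell$ in
\begin{equation}\label{eq:D}
\det\begin{pmatrix}M&(B_\ell v_\ell)_{\ell\mid n}\\(X_\ell\,w_\ell C_\ell)_{\ell\mid n}&\Xi\end{pmatrix},
\end{equation}
and $\Xi$ is some $\nu\times\nu$ matrix of linear forms in the $X_\ell$ over $\cO$.
\end{prop}
\begin{proof}
We take $m$ large, so that $nq$ is prime to $N_0$ and $\psi\equiv1\pmod p$. Let $R=\cO[\Delta_{nq}]$ and $\cT=T\otimes R$. Let $\widetilde K$ be the fibre of $\lambda_{nq}:C^+_{nq}\otimes R\to R[-1]$. It is represented by the square matrix obtained by adding the row $\lambda_{nq}$ to the differential of $C_{nq}^+\otimes R$. This matrix has determinant $\pm\lambda_{nq}(\mathbf b_{nq})$. By Theorem \ref{thm:div} and \eqref{eq:erl}, any square matrix $\widetilde M$ representing $\widetilde K$ satisfies
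\begin{equation}\label{eq:main}
\mathfrak{eu}\,\theta^\circ_{nq}=h\det\widetilde M,\qquad h\in R,\quad h(\one)\in\cO^\times h_1(\one).
\end{equation}

\emph{Step 1: the choice of $\widetilde M$.} Since $\widetilde K\otimes\cO\simeq K(nq)$, we may take $\widetilde M$ to lift \eqref{eq:block} for $nq$. For $\ell\mid n$, let $\varphi$ be a Frobenius lift, and let $\tau$ be a generator of tame inertia mapping to the fixed primitive root. The relation $\varphi\tau=\tau^\ell\varphi$ shows that $\RG(\Q_\ell,\cT)$ is the complex $\cT\to\cT^2\to\cT$ with second map
\begin{equation}\label{eq:fox}
(u,s)\mapsto\Bigl(\varphi-\sum_{i=0}^{\ell-1}\tau^i\Bigr)s-(\tau^\ell-1)u.
\end{equation}
Here $u$ and $s$ are the values of a cochain at $\varphi$ and $\tau$. Represent localization at $\ell$ by a chain map, with components $(u_\ell,s_\ell)$ in degree one and $\mathrm{pr}_\ell$ in degree two. After changing it by a homotopy, $s_\ell$ and $\mathrm{pr}_\ell$ reduce over $\cO$ to the projections onto the $\ell$-th blocks of \eqref{eq:block}. After a change of bases lifting the identity, they are equal to these projections, for all $\ell\mid n$ at once. The two rows of $\widetilde M$ belonging to $\ell$ are then given by \eqref{eq:fox} applied to $(u_\ell,s_\ell)$. Over $\cO$, the restriction of $u_\ell$ to $P$ is a valid choice of $C_\ell$.

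\emph{Step 2: specialization.} Let $\cR=(\cO/\varpi^\mu)[X_\ell:\ell\mid n]/(X_\ell^2)$. Map $R$ to $\cR$ by
\[
\sigma_a\mapsto\psi(a)\prod_{\ell\mid n}(1+\log_\ell(a)X_\ell).
\]
By condition (1) of Definition \ref{def:datum} and $\psi\equiv1\pmod p$, this map kills $\mathrm N_\ell$ for all $\ell\mid nq$. By \eqref{eq:theta}, $\theta_{nq}$ and $\theta^\circ_{nq}$ have the same image $\theta$. Its coefficient of $X_n$ is $\delta_\bn$. In $\cR$ we have $\tau^\ell=\tau=1-X_\ell$ and $\sum_{i<\ell}\tau^i=1$. So \eqref{eq:fox} becomes
\[
(\varphi-1)s_\ell+X_\ell u_\ell,\qquad\text{with }\varphi\equiv\psi(\ell)^{-1}\Fr_\ell\pmod X.
\]

\emph{Step 3: expansion.} Use the Smith bases at $\ell$. The second row at $\ell$ has all its entries in the ideal $(X)$. There are $\nu$ such rows, and $(X)^\nu=X_n\cR$ is killed by $(X)$. So $\det\widetilde M$ is unchanged if we replace these rows by their linear parts and all other rows by their constant parts. The first row at $\ell$ then becomes $\varpi^{t_\ell}$ times the first coordinate of $s_\ell$. Expanding along these rows extracts $\varpi^b$, where $b=\sum t_\ell$, and restricts $s_\ell$ to multiples of $v_\ell$.

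We compute the remaining determinant modulo $\varpi^m$, where $\psi$ is trivial. The two rows at $q$ are then zero outside the block $\Fr_q-q$, whose determinant has valuation $\beta$. What is left has the form \eqref{eq:D}. Thus, for a unit $\epsilon$,
\[
\det\widetilde M\equiv\epsilon\,\varpi^{b+\beta}D_\bn X_n\pmod{\varpi^{b+m}}.
\]
Let $e_0$ be the constant term of the image of $\mathfrak{eu}$ in $\cR$. It is congruent to $(\mathfrak{eu})(\one)$ modulo $\varpi^m$, so it has the same valuation. Multiply \eqref{eq:main} by $\sum_{i=0}^\nu e_0^{\nu-i}(e_0-\mathfrak{eu})^i$, whose product with $\mathfrak{eu}$ is $e_0^{\nu+1}$. We obtain
\[
e_0^{\nu+1}\theta\equiv\epsilon\,e_0^\nu\,h(\one)\,\varpi^{b+\beta}D_\bn X_n\pmod{\varpi^{b+m}}.
\]
The proposition follows on comparing coefficients of $X_n$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
\subsection{A presentation of the reduced Selmer group}
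The matrix $M$ also records Tamagawa factors, the auxiliary prime $v_0$, and the classes that vanish on $\cH$. One change of lattices removes all of these.

Let $Q^\circ\subset Q$ be the preimage of $\HH^2(K)^\circ\subset Q/MP$. Inside $P\otimes F/\cO$ we have $\mathrm{bock}^{-1}\HH^2(K)^\circ=M^{-1}(Q^\circ)/P$. Let $P^\circ/P$ be the kernel of $\alpha$ on this module. By Lemma \ref{lem:red}, $P^\circ/P$ and $Q/Q^\circ$ are finite, and $M$ induces a map $M^\circ:P^\circ\to Q^\circ$ with
\[
\ker(M^\circ\otimes F/\cO)\simeq\Sel^{\mathrm{red}}(\Q,W).
\]
Choose bases $(e_i)$ of $P^\circ$ and $(e_i')$ of $Q^\circ$ in which $M^\circ=\mathrm{diag}(\varpi^{d_1},\dots,\varpi^{d_a})$, with $\infty\geq d_1\geq\dots\geq d_a\geq0$. Put $d_i=0$ for $i>a$, and $f_\nu=\sum_{i>\nu}d_i$.

\begin{lem}\label{lem:integral}
For data of large depth, $w_\ell C_\ell P^\circ\subset\cO$ and $B_\ell v_\ell\in Q^\circ$. Under \eqref{eq:van}, this holds without condition {\rm(4)}.
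\end{lem}
\begin{proof}
Fix a large $j$ such that $\varpi^j$ kills $P^\circ/P$ and $Q/Q^\circ$. Consider the finitely many classes $\hat x$ for $x\in P^\circ/P$ and $\hat y$ for $y\in(Q/Q^\circ)^\vee=\ker\alpha^*$. By (C) and (B), we must show that $w_\ell\hat x(\Fr_\ell)=0$ and $\langle v_\ell,\hat y(\Fr_\ell)\rangle=0$.

The cocycles vanish on $\cH$, hence on an open normal subgroup containing $\cH$. By conditions (1), (2) and (4), $\Fr_\ell$ lies in this subgroup when the depth is large. Under \eqref{eq:van}, the cocycles are coboundaries for $j$ large. It then suffices that $w_\ell$ and $v_\ell$ are fixed by $\Fr_\ell$ modulo $\varpi^j$.
\end{proof}

Let $D^\circ_\bn$ be the coefficient of $X_n$ in \eqref{eq:D}, computed in the bases $(e_i)$ and $(e_i')$. By Lemma \ref{lem:integral}, the matrix is still integral. We have
\begin{equation}\label{eq:shift}
\eta+\ord D_\bn=\eta^\circ+\ord D_\bn^\circ,\qquad\eta^\circ=\eta+\len(P^\circ/P)+\len(Q/Q^\circ).
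\end{equation}
The matrix is $M^\circ$ bordered by $\nu$ rows and $\nu$ columns. So each non-zero term of its determinant contains at least $a-\nu$ diagonal entries of $M^\circ$, and
\begin{equation}\label{eq:lower}
\ord D^\circ_\bn\geq f_\nu.
\end{equation}

\subsection{The choice of primes}
Call $\nu$ a \textbf{vertex} if $f_\nu<\infty$ and either $\nu=0$ or $d_\nu>d_{\nu+1}$.

\begin{prop}\label{prop:upper}
Let $T$ be adapted and let $\nu$ be a vertex. There are data of arbitrarily large depth with $\nu(n)=\nu$ and $\ord D_\bn^\circ=f_\nu$.
\end{prop}
\begin{proof}
Let $(e_i^*)$ be the basis dual to $(e_i')$. Since $\nu$ is a vertex, every product of at least $a-\nu$ diagonal entries of $M^\circ$ is divisible by $\varpi^{f_\nu+1}$, except the product of the last $a-\nu$. Therefore
\begin{equation}\label{eq:product}
\varpi^{-f_\nu}D^\circ_\bn\equiv\pm\det(w_\ell C_\ell e_i)_{\ell\mid n,\,i\leq\nu}\cdot\det(e_i^*B_\ell v_\ell)_{\ell\mid n,\,i\leq\nu}\pmod\varpi.
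\end{equation}

For $i\leq\nu$ we have $d_i\geq1$. The elements $\varpi^{-1}e_i$ are independent in $\mathrm{Red}(K)[\varpi]$. So they span a $\nu$-dimensional $\mathbb F$-space $\mathcal A$ of $G$-homomorphisms $\cH\to W[\varpi]\simeq\Tb$. Likewise, the $\varpi^{-1}e_i^*$ are independent characters of $\HH^2(K)^\circ=Q^\circ/MP$. Through $\alpha^*$ they span a $\nu$-dimensional space $\mathcal A^*$ of $G$-homomorphisms $\cH\to W^*[\varpi]$. Suppose that $\Fr_\ell$ is close enough to $g\in\cH$ in $G_{\Sigma^+}$. By (C) and (B), the rows indexed by $\ell$ in \eqref{eq:product} are then, up to units, the linear forms
\[
x\mapsto w_\ell(x(g))\ \text{ on }\mathcal A,\qquad y\mapsto\langle v_\ell,y(g)\rangle\ \text{ on }\mathcal A^*.
\]

\emph{Step 1: Galois elements.} Let $Y\in\fh$ be non-zero with an eigenvalue $\vartheta\in F$. Then $Y-\vartheta$ has rank one, and its kernel and image are eigenlines of $Y$. Let $v\in T$ be a primitive vector in the kernel, and $w:T\to\cO$ a primitive linear form vanishing on the image. We choose $Y_i$ and $g_i\in\cH$ for $i=1,\dots,\nu$ so that the forms $w_i(x(g_i))$ are independent on $\mathcal A$ and the forms $\langle v_i,y(g_i)\rangle$ are independent on $\mathcal A^*$.

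At step $i$, take non-zero $x\in\mathcal A$ and $y\in\mathcal A^*$ killed by the earlier forms. The values of $x$ and of $y$ span non-zero $G$-stable subspaces. In case (a) of Definition \ref{def:adapted}, we always use the given $Y$ and one fixed eigenvalue $\vartheta$. Neither eigenline is $G$-stable modulo $\varpi$, so the homomorphisms
\[
g\mapsto w_i(x(g)),\qquad g\mapsto\langle v_i,y(g)\rangle
\]
on $\cH$ are both non-zero. In case (b), we take $Y_i$ nilpotent and $\vartheta=0$. The same conclusion holds if the kernel of $Y_i$ avoids at most two given lines modulo $\varpi$, and $\mathbb P^1(\mathbb F_p)$ has at least three points. A group is not the union of two proper subgroups, so both homomorphisms are non-zero at some $g_i$.

\emph{Step 2: primes.} Fix a large $m$. After scaling the $Y_i$ by a common integer, choose $\gamma_i\in G'$ with $\rho(\gamma_i)=\exp(Y_i)$. Let $J$ be a highly divisible integer and put $\zeta=\exp(J\vartheta)$. The endomorphism
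\[
\zeta^{-1}\rho(g_i\gamma_i^J)-1=\exp(J(Y_i-\vartheta))-1
\]
is a non-zero multiple of $Y_i-\vartheta$. It has Smith form $\mathrm{diag}(\varpi^{t_i},0)$, with kernel spanned by $v_i$ and image killed by $w_i$. We take $J$ so divisible that $t_i\geq m$, that $\zeta\equiv1\pmod{\varpi^m}$, and that $g_i\gamma_i^J$ is close enough to $g_i$ in $G_{\Sigma^+}$. Put $\mu=m+\sum t_i$.

Choose $q\nmid N_0$ with $\Fr_q$ close to an element of $G_{\Q(\zeta_{p^\infty})}$ at which the minimum $\beta$ is attained. Then $q-1$ is divisible by a large power of $p$. So there is an even character $\psi$ of $(\Z/q)^\times$ onto the subgroup of $(\cO/\varpi^\mu)^\times$ generated by $\zeta$. The field $\Q(\zeta_q)$ is totally ramified at $q$, hence disjoint from every extension unramified at $q$. By Chebotarev's theorem, there are distinct primes $\ell_i$ with $\psi(\ell_i)=\zeta$ and with $\Fr_{\ell_i}$ as close as we wish to $g_i\gamma_i^J$ in $G_{\Sigma^+}$.

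With $n=\prod\ell_i$, this is a datum of depth $m$, and we may take $v_{\ell_i}=v_i$ and $w_{\ell_i}=w_i$. Both determinants in \eqref{eq:product} are then units.
\end{proof}

\begin{rem}\label{rem:kim}
In the setting of \cite[Thm. 1.1]{Kim}, condition \eqref{eq:van} holds because $-1\in\rho(G)$. One can then replace $\gamma_i^J$ by an element $\tau$ acting as a transvection with $T/(\tau-1)T\simeq\cO$. Each $g_i$ has to avoid two cosets of subgroups of index at least $p\geq3$, which is possible. So the data with $\psi=1$ and $t_\ell=0$ already attain every vertex of the polygon.
\end{rem}

\subsection{End of the proof}\label{subsec:end}
By Theorem \ref{thm:div}, $\eta<\infty$ if and only if (IMC at $\one$) holds. If $\eta=\infty$, Proposition \ref{prop:det} gives $\partial^{(i)}=\infty$ for all $i$.

Suppose that $\eta<\infty$. Proposition \ref{prop:det}, \eqref{eq:shift} and \eqref{eq:lower} give $\partial^{(i)}\geq\eta^\circ+f_i$ for all $i$. Proposition \ref{prop:upper} gives equality at every vertex. The first vertex is the number of $i$ with $d_i=\infty$, which is the corank of $\Sel(\Q,W)$. Hence $\kn$ does not vanish, and $\ord(\kn)$ is this corank.

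The piecewise linear function $i\mapsto\eta^\circ+f_i$ is convex and non-increasing. It is linear between consecutive vertices and constant after the last one. It is therefore equal to $\mathrm{NP}$. So $\mathrm{NP}(i)-\mathrm{NP}(i+1)=d_{i+1}$, which is \eqref{eq:str}, and $\partial^{(\ord(\kn))}-\partial^{(\infty)}=f_{\ord(\kn)}$. In the lower bound, condition (4) was used only through Lemma \ref{lem:integral}. This gives the last assertion of Theorem \ref{thm:I}.

Finally, applying $\lambda_1$ to Theorem \ref{thm:div} and using \eqref{eq:erl}, we see that $h_1(\one)$ divides $(\mathfrak{eu})(\one)L(\overline f,r)/\Omega$. So $L(\overline f,r)\neq0$ implies (IMC at $\one$). This value is non-zero for $r\neq k/2$, by \cite[Thm. 13.5]{Ka} and the functional equation. The proofs of Theorems \ref{thm:I} and \ref{thm:II} are complete.\qed

\end{document}
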